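\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{ntn}[lma]{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\stHom}{${}^*$-ho\-mo\-mor\-phism}
\newcommand{\CuSgp}{$\mathrm{Cu}$-sem\-i\-group}
\newcommand{\CuMor}{$\mathrm{Cu}$-morphism}
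\newcommand{\ihom}[1]{\llbracket #1 \rrbracket}
\newcommand{\cpc}[1]{\mathrm{cpc}_\perp(#1)}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\begin{document}

\title[Universal coefficients up to multiplicity]{Universal coefficient and K\"unneth theorems for Cuntz semigroups, up to multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable \ca{} of nuclear dimension at most~$n$, and let $B$ be any \ca.
We show that the abstract bivariant Cuntz semigroup $\ihom{\Cu(A),\Cu(B)}$ classifies order-zero maps up to multiplicity $n+1$.
If the invariant of $\varphi$ is below that of $\psi$, then $\varphi$ is subequivalent to $n+1$ copies of $\psi$.
Every element of the invariant is realized, up to the same factor, by an order-zero map into the sequence algebra of $B\otimes\KK$.
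An analogous result holds for the K\"unneth map $\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B)$.

For every separable subhomogeneous \ca{} of nuclear dimension $n$, the factor $n+1$ is optimal in the uniqueness theorem and in the K\"unneth theorem.
We also answer in the negative a question of Antoine, Perera and Thiel about the bivariant theory of Bosa, Tornetta and Zacharias.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Cuntz semigroup $\Cu(A)$ records the comparison theory of positive elements over a \ca{} $A$.
It separates simple, nuclear \ca{s} that cannot be told apart by $K$-theory and traces \cite{Tom08}, and it classifies \stHom{s} from certain one-dimensional \ca{s} into \ca{s} of stable rank one \cite{Rob12}.
One would like to know how much it says about maps between general \ca{s}.

Antoine, Perera and Thiel gave this question a precise form.
They equipped the category of abstract Cuntz semigroups from \cite{CEI08} with a tensor product \cite{APT18} and with an internal hom $\ihom{S,T}$ \cite{APT20}, and they obtained natural maps
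\[
\mu\colon\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B),
\qquad
\Cu\colon\cpc{A,B}\to\ihom{\Cu(A),\Cu(B)}.
\]
Here $\cpc{A,B}$ is the set of completely positive, contractive order-zero maps.
The first map is the counterpart of the K\"unneth map in $K$-theory.
The second was proposed in \cite{APT20} as the basis of a universal coefficient theorem (UCT), with $KK$-theory replaced by a theory of order-zero maps such as that of Bosa, Tornetta and Zacharias \cite{BTZ19}.
In that theory one writes $\varphi\precsim\psi$ if $\varphi$ is a pointwise limit of maps $b^*\psi(\,\cdot\,)b$.
The problem of describing the two maps is raised in \cite[Section~6.4]{APT18} and in \cite[Problem~6.7]{APT20}.

For arbitrary $B$, exact classification results cannot be expected.
Already \stHom{s} from $C_0((0,1])$ are not determined up to approximate unitary equivalence by the Cuntz semigroup; see \cite{RS10}.
We show that if $A$ has finite nuclear dimension, then all such obstructions together cost only a bounded multiplicity.
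The bound does not depend on $B$, and nothing is assumed about $B$.
We also make no assumption on the ideals, the traces or the $KK$-theory of $A$.

In the following statement, $\Cu[\varphi]\colon\Cu(A)\to\Cu(B)$ is the map induced by $\varphi$, and $\iota$ is the inclusion of $B\otimes\KK$ into its sequence algebra $(B\otimes\KK)_\infty$.

\begin{thmIntro}[Theorems~\ref{thm:unique} and~\ref{thm:exist}]
\label{thm:A}
Let $A$ be a separable \ca{} with $\dimnuc(A)\leq n$, and let $B$ be a \ca.
\begin{enumerate}
\item
If $\varphi,\psi\in\cpc{A,B\otimes\KK}$ satisfy $\Cu[\varphi]\leq\Cu[\psi]$, then $\varphi\precsim(n+1)\psi$.
\item
For every $x\in\ihom{\Cu(A),\Cu(B)}$ there is $\theta\in\cpc{A,(B\otimes\KK)_\infty}$ with
\[
\iota_*(x)\leq\Cu(\theta)\leq(n+1)\iota_*(x).
\]
\end{enumerate}
\end{thmIntro}

To put this in the form of a UCT, one needs a bivariant semigroup that maps to $\ihom{\Cu(A),\Cu(B)}$.
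It was asked in \cite[Remark~6.10]{APT20} whether the semigroup $WW(A,B)$ of \cite{BTZ19} does so.
We show in Example~\ref{exa:WW} that it does not.
Applying the path construction of \cite{APT20} to order-zero maps, we obtain instead a \CuSgp{} $\Cu(A,B)$ with a \CuMor{}
\[
\gamma\colon\Cu(A,B)\to\ihom{\Cu(A),\Cu(B)}.
\]
By Theorem~\ref{thm:A}, the map $\gamma$ is an order-embedding up to the factor $n+1$.
If $B$ is the sequence algebra of a stable \ca, then it is also surjective up to this factor;
see Corollaries~\ref{cor:gamma} and~\ref{cor:sequence}.

The K\"unneth map behaves in the same way.

\begin{thmIntro}[Theorem~\ref{thm:kunneth}]
\label{thm:B}
Let $A$ be a separable \ca{} with $\dimnuc(A)\leq n$, and let $B$ be a \ca.
\begin{enumerate}
\item
If $\mu(v)\leq\mu(w)$, then $v\leq(n+1)w$ in $\Cu(A)\otimes\Cu(B)$.
\item
If $u'\ll u$ in $\Cu(A\otimes B)$, then $u'\leq\mu(w)\leq(n+1)u$ for some $w$.
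\end{enumerate}
\end{thmIntro}

For subhomogeneous \ca{s}, the nuclear dimension measures exactly how far the two formulas are from being true.

\begin{thmIntro}[Theorem~\ref{thm:optimal}]
\label{thm:C}
Let $A$ be a separable, subhomogeneous \ca{} with $\dimnuc(A)=n$, where $1\leq n<\infty$.
Then there are a \ca{} $B$ and \stHom{s} $\varphi,\psi\colon A\to B$ that induce the same map on Cuntz semigroups, while $\varphi\not\precsim n\psi$.
Further, the factor $n+1$ in Theorem~\ref{thm:B}(2) cannot be replaced by $n$.
\end{thmIntro}

In particular, no finite multiplicity works for the continuous functions on the Hilbert cube.
Nor does any work for a \ca{} that is not nuclear;
see Proposition~\ref{prp:nuclear}.

Let us relate this to earlier work.
Theorem~\ref{thm:A}(1) is a quantitative form of the approximate domination theorem of Kirchberg and R{\o}rdam, as extended by Gabe \cite[Section~3]{Gab20}.
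That theorem uses only the induced maps on ideal lattices, and the number of copies of $\psi$ is not controlled.
The conclusion of Theorem~\ref{thm:A}(1) is also close to the coloured equivalence of \cite{BBSTWW19}, which was established for simple, $\mathcal{Z}$-stable targets under assumptions on their traces.
The idea of using order-zero approximations to estimate Cuntz classes up to the factor $n+1$ is due to Robert \cite{Rob11}; see also \cite{RT17}.
Our positive results apply it to maps and to tensor products.
The examples in Theorem~\ref{thm:C} rest on an Euler class, as in the work of Villadsen \cite{Vil98}.
The difficulty there is that Cuntz semigroups usually detect such classes.
We hide the class by adding infinitely many point evaluations, placed too far away to be used by an approximate intertwiner.

These results fall short of a UCT in the form of an exact sequence.
We bound the failure of $\gamma$ to be an isomorphism, but we do not describe it.
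For general $B$, the lift in Theorem~\ref{thm:A}(2) is only asymptotic, and we prove converses only for subhomogeneous \ca{s}.
The remaining questions are stated at the end of the paper.

\section{Preliminaries}
\label{sec:prelim}

We write $\KK$ for the compact operators on $\ell^2(\NN)$.
Tensor products of \ca{s} are minimal.
Given a \ca{} $D$, we set $D_\infty:=\ell^\infty(\NN,D)/c_0(\NN,D)$, and $\iota\colon D\to D_\infty$ is the diagonal embedding.
For $\varepsilon>0$ we set $g_\varepsilon(s):=\min\{s/\varepsilon,1\}$.
A map and its amplifications are denoted by the same symbol.

\subsection{Cuntz semigroups}

For Cuntz subequivalence $\precsim$, the way-below relation~$\ll$, and the category of \CuSgp{s}, we refer to \cite{APT18}.

\begin{pgr}
\label{pgr:facts}
Let $a$ and $b$ be positive elements of a \ca.
We use the following facts from \cite{Ror92} without further mention.
We have $[a+b]\leq[a]+[b]$.
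If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$.
If $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+$ is Cuntz equivalent to an element of $\overline{bAb}$.
We also need that, for $t,\delta\geq 0$,
\begin{equation}
\label{eq:order}
a\leq b+\delta 1
\quad\text{implies}\quad
(a-t-\delta)_+\precsim(b-t)_+.
\end{equation}
Indeed, $c:=(a-t-\delta)_+$ satisfies $c^3=c(a-t-\delta)c\leq c(b-t)_+c$.

Every element of $\Cu(A)$ is the supremum of an increasing sequence of classes of positive matrices over $A$.
If $A$ is separable, a countable set of matrices suffices for all elements.
\end{pgr}

\begin{lma}
\label{lma:sequence}
Let $(u_k)_k$ and $(v_k)_k$ be bounded sequences in $M_r(D)_+$, with classes $u,v\in M_r(D_\infty)$.
Let $\delta>0$, and assume that $u_k\precsim(v_k-\delta)_+$ for all large $k$.
Then $u\precsim v$.
\end{lma}
\begin{proof}
For large $k$, choose $x_k$ in the closed right ideal generated by $(v_k-\delta)_+$ such that $\|x_k^*x_k-u_k\|<1/k$.
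This sequence is bounded, and its class $x$ satisfies $g_\delta(v)x=x$.
Hence $u=x^*g_\delta(v)x\precsim v$.
\end{proof}

\begin{pgr}
\label{pgr:tau}
We recall the path construction from \cite[Section~3]{APT20}.
A \emph{$\mathcal{P}$-semigroup} is a commutative monoid $P$ with a transitive relation $\prec$ that is compatible with addition and satisfies $0\prec p$ for all $p$.
A \emph{path} in $P$ is a family $(p_\lambda)_\lambda$, indexed by $\QQ\cap(0,1)$, such that $p_{\lambda'}\prec p_\lambda$ for $\lambda'<\lambda$.
One path $(p_\lambda)_\lambda$ is below another path $(q_\lambda)_\lambda$ if each $p_\lambda$ satisfies $p_\lambda\prec q_\nu$ for some $\nu$.
Antisymmetrization yields a \CuSgp{} $\tau(P)$, and monoid maps that preserve $\prec$ induce \CuMor{s};
see \cite[Theorem~3.15, Proposition~3.18]{APT20}.

Let $S$ and $T$ be \CuSgp{s}.
The set $\Cu[S,T]$ consists of the monoid maps $S\to T$ that preserve order and suprema of increasing sequences.
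For such maps, $f\prec f'$ means that $s\ll s'$ implies $f(s)\ll f'(s')$.
Then $\ihom{S,T}:=\tau(\Cu[S,T],\prec)$.
Since $\prec$ is an auxiliary relation for the pointwise order, we have $[(f_\lambda)_\lambda]\leq[(f'_\lambda)_\lambda]$ if and only if each $f_\lambda$ is pointwise below some $f'_\nu$.
A \stHom{} $\iota$ between the target algebras induces a map $\iota_*$ by composition with $\Cu(\iota)$.
\end{pgr}

\begin{pgr}
\label{pgr:tensor}
The tensor product $S\otimes T$ is constructed in \cite[Section~6.3]{APT18} as a completion of the algebraic tensor product.
Thus, if $v'\ll v$ in $S\otimes T$, then some finite sum $v_0$ of simple tensors satisfies $v'\ll v_0\ll v$.
The K\"unneth map $\mu\colon\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B)$ is the \CuMor{} with $\mu([a]\otimes[b])=[a\otimes b]$;
see \cite[Section~6.4]{APT18}.
\end{pgr}

\subsection{Order-zero maps}

All order-zero maps are understood to be completely positive and contractive (c.p.c.).

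\begin{pgr}
\label{pgr:oz}
Let $\psi\colon A\to D$ be an order-zero map, and set $C:=C^*(\psi(A))$.
By \cite{WZ09}, there are a \stHom{} $\pi\colon A\to M(C)$ and a positive contraction $h\in M(C)\cap\pi(A)'$ such that $\psi=h\pi$.
Equivalently, $\psi$ comes from a \stHom{} defined on $C_0((0,1])\otimes A$.
For a positive contraction $f\in C_0((0,1])$, the formula $f(\psi):=f(h)\pi$ defines an order-zero map $A\to C$.
We write $\psi_\varepsilon:=(h-\varepsilon)_+\pi$.

If $a,b\in M_r(A)_+$ and $\|a\|\leq 1$, then functional calculus for commuting elements gives
\begin{equation}
\label{eq:cut}
(\psi(a)-\varepsilon)_+\leq\psi_\varepsilon(a),
\qquad\text{and}\qquad
\psi_\varepsilon(b)\leq\|b\|(\psi(a)-\varepsilon)_+\ \text{ if } ab=b.
\end{equation}

Order-zero maps preserve Cuntz subequivalence, and $\psi$ induces an element $\Cu[\psi]$ of $\Cu[\Cu(A),\Cu(D)]$.
By \cite[Theorem~6.3]{APT20} and its proof, we have $\Cu[\psi_\varepsilon]\prec\Cu[\psi]$.
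The class of the path $(\Cu[\psi_{1-\lambda}])_\lambda$ in $\ihom{\Cu(A),\Cu(D)}$ is denoted by $\Cu(\psi)$.
\end{pgr}

\begin{pgr}
Let $A$ be separable, and let $\varphi,\psi\colon A\to B\otimes\KK$ be completely positive.
As in \cite{BTZ19}, we write $\varphi\precsim\psi$ if there is a sequence $(b_k)_k$ in $B\otimes\KK$, not necessarily bounded, such that $b_k^*\psi(a)b_k\to\varphi(a)$ for all $a\in A$.
This relation is transitive and compatible with direct sums.
We write $m\psi$ for the direct sum of $m$ copies of $\psi$.
Maps into $B$ are viewed as maps into a corner of $B\otimes\KK$.

For order-zero maps, we have $\psi_\varepsilon\precsim\psi$, and $\varphi\precsim\psi$ implies $\Cu[\varphi]\leq\Cu[\psi]$.
\end{pgr}

\subsection{Nuclear dimension}

\begin{pgr}
\label{pgr:dimnuc}
Let $A$ be separable with $\dimnuc(A)\leq n$.
By \cite[Proposition~3.2]{WZ10} (see also \cite{Rob11}), there are finite-dimensional \ca{s} $F_k^i$ and c.p.c.\ maps
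\[
A\xrightarrow{\ \sigma_k^i\ }F_k^i\xrightarrow{\ \eta_k^i\ }A,
\qquad i=0,\ldots,n,\quad k\in\NN,
\]
with the following properties:
\begin{enumerate}
\item
Each $\eta_k^i$ is an order-zero map.
\item
We have $\sum_i\eta_k^i\sigma_k^i(a)\to a$ for all $a\in A$.
\item
For each $i$, the induced map $\sigma^i\colon A\to\prod_kF_k^i/\bigoplus_kF_k^i$ is an order-zero map.
\end{enumerate}
We fix such a system whenever $A$ is as above.

Let $D$ be any \ca.
Then~(2) also holds on $A\otimes D$.
Moreover, the maps $\sigma_k^i\otimes\id_D$ induce an order-zero map
\[
A\otimes D\to\prod_k(F_k^i\otimes D)\Big/\bigoplus_k(F_k^i\otimes D).
\]
Indeed, since $A$ is nuclear, this map is the maximal tensor product $\sigma^i\otimes\id_D$ followed by a \stHom, and tensor products of order-zero maps are order-zero maps by~\cite{WZ09}.
\end{pgr}

\section{Concrete bivariant Cuntz semigroups}
\label{sec:concrete}

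In this section we set up the left-hand side of the UCT.
The semigroup $WW(A,B)$ consists of the order-zero maps $A\otimes\KK\to B\otimes\KK$ modulo mutual subequivalence.
We first show that it identifies too many maps.

\begin{exa}
\label{exa:WW}
Let $X=\{0\}\cup\{1/j:j\geq 1\}$.
Define order-zero maps $\varphi,\psi\colon C(X)\to\KK$ by
\[
\psi(f):=\sum_{j\geq 1}\tfrac{1}{j}f(\tfrac{1}{j})e_{jj},
\qquad
\varphi(f):=f(0)e_{00}+\psi(f).
\]
Clearly $\psi\precsim\varphi$.
The elements $b_k:=\sqrt{k}\,e_{k0}+\sum_{j=1}^{k-1}e_{jj}$ show that $\varphi\precsim\psi$.
Tensoring these witnesses with finite-rank projections, we see that $\varphi$ and $\psi$ define the same element of $WW(C(X),\KK)$.

Given $\varepsilon>0$, choose $f\in C(X)_+$ with $f(0)=1$ and with $f(1/j)=0$ whenever $1/j>\varepsilon$.
Then $\psi_\varepsilon(f)=0$ and $\varphi_{1/2}(f)\neq 0$.
Thus $\Cu[\varphi_{1/2}]$ is not below $\Cu[\psi_\varepsilon]$ for any $\varepsilon>0$, and so $\Cu(\varphi)\neq\Cu(\psi)$.
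Hence the map $\cpc{A,B}\to\ihom{\Cu(A),\Cu(B)}$ need not factor through $WW(A,B)$.
This answers the question in \cite[Remark~6.10]{APT20}.
\end{exa}

\begin{pgr}
Let $A$ be separable, and let $P(A,B)$ be the set of order-zero maps $A\to B\otimes\KK$ modulo approximate unitary equivalence, with unitaries in $M(B\otimes\KK)$.
It is a commutative monoid under direct sum.
Both $\precsim$ and the cut-downs $\psi\mapsto\psi_\varepsilon$ are well defined on $P(A,B)$.

Write $\varphi\prec\psi$ if $\varphi\precsim\psi_\varepsilon$ for some $\varepsilon>0$.
This relation is additive, and it is transitive since $\psi_\varepsilon\precsim\psi$.
Thus $P(A,B)$ is a $\mathcal{P}$-semigroup.
If $\varphi\precsim\psi_\varepsilon$, then $\Cu[\varphi]\leq\Cu[\psi_\varepsilon]\prec\Cu[\psi]$.
So the monoid map $\varphi\mapsto\Cu[\varphi]$ preserves $\prec$.
\end{pgr}

\begin{dfn}
\label{dfn:concrete}
We set $\Cu(A,B):=\tau(P(A,B),\prec)$, and we let
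\[
\gamma\colon\Cu(A,B)\to\ihom{\Cu(A),\Cu(B)}
\]
be the \CuMor{} induced by $\varphi\mapsto\Cu[\varphi]$.
\end{dfn}

An order-zero map $\varphi$ gives rise to the path $(\varphi_{1-\lambda})_\lambda$ in $P(A,B)$, and $\gamma$ sends the class of this path to $\Cu(\varphi)$.
Thus the map of \cite[Problem~6.7]{APT20} does factor through $\Cu(A,B)$.

\section{Uniqueness up to multiplicity}
\label{sec:unique}

In this section we prove Theorem~\ref{thm:A}(1).
The elements that implement a Cuntz subequivalence may have large norm, so we cannot simply multiply an approximation by them.
We avoid this by working with vectors in a Hilbert module, whose norms can be controlled.

\begin{pgr}
\label{pgr:module}
Let $D=B\otimes\KK$, and let $\psi=h\pi\colon A\to D$ be an order-zero map.
The closed right ideal $E_\psi$ generated by $\psi(A)$ is a Hilbert $D$-module, on which $h$ and $\pi(A)$ act by adjointable operators.
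We write $a\cdot\xi$ for $\pi(a)\xi$, so that $a\cdot\psi(a')d=\psi(aa')d$.
Each $\xi\in E_\psi$ defines a completely positive map
\[
\omega_\xi\colon A\to D,\qquad\omega_\xi(a):=\xi^*(a\cdot\xi),
\]
of norm at most $\|\xi\|^2$.
If $\xi=h^{1/2}b$ with $b\in E_\psi$, then $\omega_\xi=b^*\psi(\,\cdot\,)b$.
Such vectors are dense, and so $\omega_\xi\precsim\psi$ for every $\xi\in E_\psi$.
\end{pgr}

\begin{lma}
\label{lma:local}
Let $\varphi,\psi\colon A\to B\otimes\KK$ be order-zero maps with $\Cu[\varphi]\leq\Cu[\psi]$.
Let $F$ be finite-dimensional, let $\eta\colon F\to A$ be an order-zero map, and let $\varepsilon\in(0,1)$.
Set $\eta':=\eta_\varepsilon$ and $\eta'':=g_\varepsilon(\eta)$.
Then there is $\xi\in E_\psi$ such that
\[
\|\xi\|^2\leq 2,
\quad\text{ and }\quad
\|\omega_\xi\circ\eta''-\varphi\circ\eta'\|<\varepsilon.
\]
\end{lma}
\begin{proof}
Set $D:=B\otimes\KK$.
Let $e_{pq}^j$ be matrix units for $F=\bigoplus_jM_{r(j)}$, and set $x_j:=\eta'(e_{11}^j)$.
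We have $\eta''(y)\eta'(y')=\eta'(yy')$ for $y,y'\in F$.
Hence $y\mapsto\eta''(y)$ acts as a unital representation of $F$ on the closed submodule $E'$ of $E_\psi$ generated by $\psi(\eta'(F))$.
Further, $\eta''(e_{11}^j)$ acts as the identity on $\overline{\psi(x_j)D}\subseteq E'$.

The order-zero map $\kappa:=(\varphi\circ\eta')^{1/2}$ satisfies $\kappa(y)\kappa(y')=\varphi(\eta'(yy'))$.
In particular $\kappa(e_{1p}^j)\kappa(e_{1p}^j)^*=\varphi(x_j)$.
It follows that $g_\delta(\varphi(x_j))\kappa(e_{1p}^j)\to\kappa(e_{1p}^j)$ as $\delta\to 0$.
By assumption, $g_\delta(\varphi(x_j))\precsim\psi(x_j)$.
We can therefore choose $w_j\in\overline{\psi(x_j)D}$ such that $w_j^*w_j\kappa(e_{1p}^j)$ is as close to $\kappa(e_{1p}^j)$ as we wish, for all $p$.
Set
\[
\xi:=\sum_{j,p}\eta''(e_{p1}^j)\cdot w_j\kappa(e_{1p}^j)\in E'.
\]
For $y=\sum y_{pq}^je_{pq}^j$ in $F$, we obtain that
\[
\omega_\xi(\eta''(y))
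=\sum_{j,p,q}y_{pq}^j\,\kappa(e_{p1}^j)\,w_j^*w_j\,\kappa(e_{1q}^j).
\]
Without the factors $w_j^*w_j$, the right-hand side equals $\varphi(\eta'(y))$.
Thus the second estimate holds for a suitable choice of the $w_j$.
Since $\eta''(1)\cdot\xi=\xi$, it implies that $\|\xi\|^2=\|\omega_\xi(\eta''(1))\|\leq 1+\varepsilon$.
\end{proof}

The next lemma says that each of the $n+1$ summands of the approximation is approximately inner.

\begin{lma}
\label{lma:inner}
Let $A$ be separable with $\dimnuc(A)\leq n$, let $\mathcal{G}\subseteq A$ be finite, and let $\varepsilon\in(0,1)$.
Then, for each $i$ and all large $k$, there is $c\in A$ such that
\[
\big\|c^*ac-g_\varepsilon(\eta_k^i)(\sigma_k^i(a))\big\|<\varepsilon
\quad\text{ for all } a\in\mathcal{G}.
\]
\end{lma}
\begin{proof}
Let $\beta\colon A\to A_\infty$ be the c.p.c.\ map induced by $(\eta_k^i\sigma_k^i)_k$.
By~(2) in Paragraph~\ref{pgr:dimnuc}, the map $\iota-\beta$ is completely positive.
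Hence the positive semidefinite form
\[
\langle a\otimes v,a'\otimes v'\rangle:=v^*\beta(a^*a')v'
\]
on the algebraic tensor product of $A$ and $\widetilde{A}$ is dominated by the corresponding form for $\iota$.
The vector $ab\otimes 1-a\otimes b$ is null for the latter form, and thus for the former.
The Cauchy--Schwarz inequality gives $\beta(a'ab)=\beta(a'a)b$ for all $a',a,b\in A$.
Taking adjoints as well, we deduce that
\[
\beta(ab)=\beta(a)b=a\beta(b)
\quad\text{ for all } a,b\in A.
\]

Let $e$ run through an approximate unit of $A$.
Then both $\beta(e)a$ and $a\beta(e)$ converge to $\beta(a)$, and hence so does $\beta(e)^{1/2}a\beta(e)^{1/2}$.
Fix $e$ such that the last error is less than $\varepsilon^2$ on $\mathcal{G}$.
For large $k$, the element $d:=(\eta_k^i\sigma_k^i(e))^{1/2}$ then satisfies $\|dad-\eta_k^i\sigma_k^i(a)\|<\varepsilon^2$ for $a\in\mathcal{G}$.

Let $m\in\widetilde{A}$ be obtained by applying the function $s\mapsto\max\{s,\varepsilon\}^{-1/2}$ to $\eta_k^i(1)$.
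Then $\|m\|^2\leq 1/\varepsilon$, and $m\eta_k^i(y)m=g_\varepsilon(\eta_k^i)(y)$ for all $y$.
So $c:=dm$ has the required property.
\end{proof}

\begin{thm}
\label{thm:unique}
Let $A$ be a separable \ca{} with $\dimnuc(A)\leq n$, and let $B$ be a \ca.
Let $\varphi,\psi^0,\ldots,\psi^n\colon A\to B\otimes\KK$ be order-zero maps such that $\Cu[\varphi]\leq\Cu[\psi^i]$ for every $i$.
Then
\[
\varphi\precsim\psi^0\oplus\cdots\oplus\psi^n.
\]
In particular, $\Cu[\varphi]\leq\Cu[\psi]$ implies $\varphi\precsim(n+1)\psi$.
\end{thm}
\begin{proof}
Let $\mathcal{G}\subseteq A$ be a finite set of contractions, and let $\varepsilon\in(0,1)$.
Fix $k$ so large that $\|a-\sum_i\eta_k^i\sigma_k^i(a)\|<\varepsilon$ for $a\in\mathcal{G}$, and that Lemma~\ref{lma:inner} provides an element $c_i$ for each~$i$.
Write $\sigma_i:=\sigma_k^i$, $\eta_i':=(\eta_k^i)_\varepsilon$ and $\eta_i'':=g_\varepsilon(\eta_k^i)$.
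Since $\|\eta_k^i-\eta_i'\|\leq\varepsilon$, we have
\[
\Big\|a-\sum_i\eta_i'\sigma_i(a)\Big\|\leq(n+2)\varepsilon
\quad\text{ for } a\in\mathcal{G}.
\]
Apply Lemma~\ref{lma:local} to $\varphi$, $\psi^i$ and $\eta_k^i$ to obtain $\xi_i\in E_{\psi^i}$, and set $\zeta_i:=c_i\cdot\xi_i$.
For $a\in\mathcal{G}$, the element $\omega_{\zeta_i}(a)=\omega_{\xi_i}(c_i^*ac_i)$ is within $2\varepsilon$ of $\omega_{\xi_i}(\eta_i''\sigma_i(a))$, which in turn is within $\varepsilon$ of $\varphi(\eta_i'\sigma_i(a))$.
Therefore
\[
\Big\|\varphi(a)-\sum_i\omega_{\zeta_i}(a)\Big\|\leq(4n+5)\varepsilon
\quad\text{ for } a\in\mathcal{G}.
\]
By Paragraph~\ref{pgr:module} we have $\omega_{\zeta_i}\precsim\psi^i$, and hence $\sum_i\omega_{\zeta_i}\precsim\bigoplus_i\psi^i$.
Since $\mathcal{G}$ and $\varepsilon$ were arbitrary, the result follows.
\end{proof}

\begin{cor}
\label{cor:gamma}
Let $A$ be separable with $\dimnuc(A)\leq n$, let $B$ be a \ca, and let $x,y\in\Cu(A,B)$.
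If $\gamma(x)\leq\gamma(y)$, then $x\leq(n+1)y$.
\end{cor}
\begin{proof}
Let $x$ and $y$ be represented by paths $(\varphi^\lambda)_\lambda$ and $(\psi^\lambda)_\lambda$.
Given $\lambda$, there is $\nu$ with $\Cu[\varphi^\lambda]\leq\Cu[\psi^\nu]$.
For $\nu'>\nu$ we get $\varphi^\lambda\precsim(n+1)\psi^\nu\prec(n+1)\psi^{\nu'}$, and so $\varphi^\lambda\prec(n+1)\psi^{\nu'}$.
\end{proof}

For \stHom{s}, the theorem produces intertwiners.

\begin{cor}
\label{cor:coloured}
Let $A$ be separable with $\dimnuc(A)\leq n$, and let $\varphi,\psi\colon A\to B$ be \stHom{s} with $\Cu[\varphi]\leq\Cu[\psi]$.
Then there are $w_0,\ldots,w_n\in B_\infty$ such that
\[
\psi(a)w_i=w_i\varphi(a),
\quad\text{ and }\quad
\varphi(a)=\sum_{i=0}^nw_i^*\psi(a)w_i,
\qquad\text{for all } a\in A.
\]
\end{cor}
\begin{proof}
Set $\Psi:=(n+1)\psi\colon A\to M_{n+1}(B)$.
By Theorem~\ref{thm:unique} there are columns $b_k\in B^{n+1}$ with $b_k^*\Psi(a)b_k\to\varphi(a)$ for all $a$.
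For a positive contraction $e\in A$, we have $\|\Psi(e)b_k\|^2\to\|\varphi(e^2)\|\leq 1$.
Letting $e$ run through an approximate unit and passing to a diagonal sequence, we obtain a contractive column $w$ over $B_\infty$ with $w^*\Psi(a)w=\varphi(a)$.
The element $z:=\Psi(a)w-w\varphi(a)$ satisfies $z^*z=\varphi(a)^*(w^*w-1)\varphi(a)\leq 0$.
Hence $z=0$.
\end{proof}

\begin{rmk}
Simple, separable, unital, nuclear, $\mathcal{Z}$-stable \ca{s} have nuclear dimension at most one by \cite{CETWW21}.
The recent preprint \cite{OAI26} removes the assumptions of simplicity and unitality.
For these domains, two intertwiners suffice in Corollary~\ref{cor:coloured}, whatever the target.
\end{rmk}

\section{Existence and the K\"unneth formula}
\label{sec:exist}

In this section we prove Theorem~\ref{thm:A}(2) and Theorem~\ref{thm:B}.
Both follow from an estimate that replaces a Cuntz class by a finite sum of simple tensors.

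\subsection{Approximation by simple tensors}

\begin{ntn}
\label{ntn:R}
Let $F=\bigoplus_jM_{r(j)}$, let $\eta\colon F\to C$ be an order-zero map, and set $h_j:=\eta(e_{11}^j)$.
Let $D$ be a \ca, and let $y\in F\otimes D$ be a positive contraction, with components $y_j\in M_{r(j)}(D)$.
For $t\in(0,1)$ we set
\[
R_t(\eta,y):=\sum_j[(h_j-t)_+]\otimes[(y_j-t)_+]\ \in\ \Cu(C)\otimes\Cu(D).
\]
This element increases as $t$ decreases.
If $D=M_r$, we identify $\Cu(C)\otimes\Cu(D)$ with $\Cu(C)$ by means of $\mu$.
Then
\[
R_t(\eta,y)=\sum_j\rank((y_j-t)_+)\,[(h_j-t)_+].
\]

For $A$ as in Paragraph~\ref{pgr:dimnuc} and a positive contraction $z\in A\otimes D$, we abbreviate
\[
R_k^i(z,t):=R_t\big(\eta_k^i,\sigma_k^i(z)\big)\ \in\ \Cu(A)\otimes\Cu(D).
\]
\end{ntn}

\begin{lma}
\label{lma:sandwich}
In $\Cu(C\otimes D)$ we have
\[
[(\eta(y)-t)_+]\leq\mu(R_t(\eta,y))\leq[(\eta(y)-t^2)_+].
\]
\end{lma}
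\begin{proof}
We have $[(\eta(y)-s)_+]=\sum_j[(h_j\otimes y_j-s)_+]$ for all $s>0$.
It suffices to check this for the universal order-zero map $M_r\to C_0((0,1])\otimes M_r$.
There it follows by conjugating with the flip unitary of $M_r\otimes M_r$.

For $u,v\in[0,1]$, the inequality $uv>t$ implies that $u>t$ and $v>t$, and these imply that $uv>t^2$.
Hence, for positive contractions $a$ and $b$,
\begin{equation}
\label{eq:product}
(a\otimes b-t)_+\precsim(a-t)_+\otimes(b-t)_+\precsim(a\otimes b-t^2)_+.
\end{equation}
Apply this to $h_j$ and $y_j$, and sum over $j$.
\end{proof}

\begin{lma}
\label{lma:R}
Let $A$ be separable with $\dimnuc(A)\leq n$, let $D$ be a \ca, let $z,\tilde{z}\in A\otimes D$ be positive contractions, and let $t\in(0,1)$.
\begin{enumerate}
\item
For all large $k$, we have $[(z-(n+2)t)_+]\leq\sum_i\mu(R_k^i(z,t))$.
\item
For all $i$ and all large $k$, we have $\mu(R_k^i(z,t))\leq[(z-t^2/2)_+]$.
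\item
If $z\precsim\tilde{z}$, then there is $s\in(0,t]$ such that $R_k^i(z,t)\leq R_k^i(\tilde{z},s)$ for all $i$ and all large $k$.
\end{enumerate}
\end{lma}
\begin{proof}
Set $z_k^i:=\eta_k^i\sigma_k^i(z)$.
For large $k$, we have $\|z-\sum_iz_k^i\|<t^2/2$.
Then $\|z-\sum_i(z_k^i-t)_+\|<(n+2)t$, and (1) follows from Lemma~\ref{lma:sandwich}.
We also have $z_k^i\leq z+t^2/2$.
Thus $(z_k^i-t^2)_+\precsim(z-t^2/2)_+$ by \eqref{eq:order}, and Lemma~\ref{lma:sandwich} gives~(2).

For~(3), recall that $(\sigma_k^i\otimes\id_D)_k$ induces an order-zero map $\Sigma$.
So $\Sigma(z)\precsim\Sigma(\tilde{z})$.
Hence there is $x$ such that $\|\Sigma(z)-x^*(\Sigma(\tilde{z})-s)_+x\|<t$ for all small $s>0$.
Fix $s\leq t$ that works for every $i$.
Lifting $x$ to a bounded sequence, we see that $(\sigma_k^i(z)-t)_+\precsim(\sigma_k^i(\tilde{z})-s)_+$ in $F_k^i\otimes D$ for large $k$.
This passes to each component, and (3) follows.
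\end{proof}

\subsection{The K\"unneth formula}

\begin{thm}
\label{thm:kunneth}
Let $A$ be a separable \ca{} with $\dimnuc(A)\leq n$, and let $B$ be a \ca.
\begin{enumerate}
\item
If $v,w\in\Cu(A)\otimes\Cu(B)$ satisfy $\mu(v)\leq\mu(w)$, then $v\leq(n+1)w$.
\item
If $u'\ll u$ in $\Cu(A\otimes B)$, then there is $w\in\Cu(A)\otimes\Cu(B)$ such that $u'\leq\mu(w)\leq(n+1)u$.
\end{enumerate}
\end{thm}
\begin{proof}
(2):
Write $u=[z]$ for a positive contraction $z\in A\otimes B\otimes\KK$, and choose $t$ with $u'\leq[(z-(n+2)t)_+]$.
By Lemma~\ref{lma:R}, we may take $w:=\sum_iR_k^i(z,t)$ for large $k$.

(1):
Let $v'\ll v$.
It suffices to show that $v'\leq(n+1)w$.
By Paragraph~\ref{pgr:tensor}, there is a finite sum $v_0=\sum_l[a_l]\otimes[b_l]$ with $v'\ll v_0\ll v$.
Then $\mu(v_0)\ll\mu(w)$, so there is a finite sum $w_0=\sum_m[c_m]\otimes[d_m]$ with $w_0\leq w$ and $\mu(v_0)\leq\mu(w_0)$.
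We may take the $a_l$ and $c_m$ to be positive contractions in matrix algebras over $A$, and the $b_l$ and $d_m$ to be positive contractions in $B\otimes\KK$.
Choose $t\in(0,1)$ such that
\[
v'\leq\sum_l[(a_l-(n+2)t)_+]\otimes[(b_l-t)_+].
\]

Consider the block-diagonal elements $z:=\bigoplus_la_l\otimes b_l$ and $\tilde{z}:=\bigoplus_mc_m\otimes d_m$.
They lie in $A\otimes D$, where $D=M_r\otimes B\otimes\KK$ for some $r$, and $z\precsim\tilde{z}$.
The elements $R_k^i(\,\cdot\,,s)$ are additive over these blocks.
For a single block $a\otimes b$ we have $\sigma_k^i(a\otimes b)=\sigma_k^i(a)\otimes b$.
Thus \eqref{eq:product} gives
\[
R_k^i(a,t)\otimes[(b-t)_+]\leq R_k^i(a\otimes b,t^2),
\quad\text{ and }\quad
R_k^i(a\otimes b,s)\leq R_k^i(a,s)\otimes[b],
\]
for all $s\in(0,1)$, where $R_k^i(a,\,\cdot\,)$ is viewed in $\Cu(A)$.

Let $s$ be given by Lemma~\ref{lma:R}(3) for $z$, $\tilde{z}$ and $t^2$.
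We apply part~(1) of that lemma to the $a_l$, and part~(2) to the $c_m$.
For large $k$, we obtain that
\begin{align*}
v'
&\leq\sum_{i,l}R_k^i(a_l,t)\otimes[(b_l-t)_+]
\leq\sum_iR_k^i(z,t^2)
\leq\sum_iR_k^i(\tilde{z},s)\\
&\leq\sum_{i,m}R_k^i(c_m,s)\otimes[d_m]
\leq(n+1)w_0
\leq(n+1)w.
\qedhere
\end{align*}
\end{proof}

\subsection{Lifting paths}

We first realize a path of Cuntz classes by one positive element.
The following lemma is a variant of a construction in \cite{RS10}.

\begin{lma}
\label{lma:chain}
Let $p(s)\in\Cu(B)$ be given for rational $s>0$, such that $p(s')\ll p(s)$ for $s'>s$, and $p(s)=0$ for $s\geq 1$.
Let $k\geq 1$.
Then there is a positive contraction $\tilde{h}\in B\otimes\KK$ such that
\[
p(s+3/k)\leq[(\tilde{h}-s)_+]\leq p(s)
\quad\text{ for all rational } s\in(0,1).
\]
\end{lma}
\begin{proof}
Set $x_l:=p(l/k)$.
We construct positive elements $c_l$ with $x_{l+1}\ll[c_l]\leq x_l$, starting with any representative $c_1$ of $x_1$.
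Given $c_l$, choose $\delta>0$ with $x_{l+1}\leq[(c_l-\delta)_+]$, and set $d_l:=g_\delta(c_l)$.
Write $x_{l+1}=[c]$, and choose $\delta'>0$ with $x_{l+2}\ll[(c-\delta')_+]$.
Let $c_{l+1}$ be an element equivalent to $(c-\delta')_+$ in the hereditary subalgebra generated by $(c_l-\delta)_+$.

Then $[d_l]=[c_l]$ and $d_ld_{l+1}=d_{l+1}$ for all $l$, and $d_l=0$ for $l\geq k$.
Set $\tilde{h}:=(d_1+\cdots+d_k)/k$.
For $l\geq 0$ we have $(\tilde{h}-l/k)_+=\frac{1}{k}\sum_{l'>l}d_{l'}$, which is equivalent to $d_{l+1}$.
If $l/k\leq s<(l+1)/k$, it follows that
\[
p(s+3/k)\leq x_{l+3}\leq[d_{l+2}]\leq[(\tilde{h}-s)_+]\leq[d_{l+1}]\leq x_{l+1}\leq p(s).
\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:exist}
Let $A$ be a separable \ca{} with $\dimnuc(A)\leq n$, let $B$ be a \ca, and let $x\in\ihom{\Cu(A),\Cu(B)}$.
Then there is an order-zero map $\theta\colon A\to(B\otimes\KK)_\infty$ such that
\[
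\iota_*(x)\leq\Cu(\theta)\leq(n+1)\iota_*(x).
\]
\end{thm}
\begin{proof}
Let $x$ be the class of the path $(f_\lambda)_\lambda$.
Fix $i$ and $k\geq 1$, and let $h_j\in A$ be the elements associated to $\eta_k^i$ in Notation~\ref{ntn:R}.
For rational $s\in(0,1)$, set
\[
p_j(s):=f_{1-s}\big([(h_j-s)_+]\big).
\]
Since $(f_\lambda)_\lambda$ is a path, we have $p_j(s')\ll p_j(s)$ for $s'>s$.
Let $\tilde{h}_j\in B\otimes\KK$ be given by Lemma~\ref{lma:chain} for $p_j$ and $k$.
Define an order-zero map $\tilde{\eta}_k^i\colon F_k^i\to B\otimes\KK$ by $\tilde{\eta}_k^i(y):=\bigoplus_j\tilde{h}_j\otimes y_j$, where matrix algebras over $\KK$ are identified with $\KK$.
Set
\[
\theta^{(k)}:=\bigoplus_{i=0}^n\tilde{\eta}_k^i\sigma_k^i.
\]
By~(3) in Paragraph~\ref{pgr:dimnuc}, these maps induce an order-zero map $\theta\colon A\to(B\otimes\KK)_\infty$.

For a positive contraction $a\in M_r(A)$, write $\tilde{R}_k^i(a,s):=R_s(\tilde{\eta}_k^i,\sigma_k^i(a))\in\Cu(B)$.
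The coefficients $\rank((y_j-s)_+)$ in $\tilde{R}_k^i(a,s)$ are the same as those in $R_k^i(a,s)$.
The choice of the $\tilde{h}_j$ therefore gives, for rational $s,t,\lambda\in(0,1)$,
\begin{align}
\label{eq:upper}
\tilde{R}_k^i(a,s)&\leq f_{1-s}\big(R_k^i(a,s)\big),\\
\label{eq:lower}
f_\lambda\big(R_k^i(a,t)\big)&\leq\tilde{R}_k^i(a,s)
\qquad\text{if } s+3/k\leq\min\{t,1-\lambda\}.
\end{align}

\emph{The lower bound.}
Fix $\lambda$.
Set $t:=1/(2n+4)$, $s:=\tfrac{1}{2}\min\{t,1-\lambda\}$ and $\varepsilon:=s^2/2$.
We show that $\Cu(\iota)\circ f_\lambda\leq\Cu[\theta_\varepsilon]$.

Let $b\in M_r(A)_+$ and $\delta>0$, and set $a:=g_\delta(b)$.
Then $[a]=[b]$ and $(b-\delta)_+\precsim(a-1/2)_+$.
We use Lemma~\ref{lma:R}(1), then \eqref{eq:lower}, and then Lemma~\ref{lma:sandwich}.
For large $k$, this yields
\[
f_\lambda\big([(b-\delta)_+]\big)
\leq\sum_if_\lambda\big(R_k^i(a,t)\big)
\leq\sum_i\tilde{R}_k^i(a,s)
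\leq\big[(\theta^{(k)}(a)-2\varepsilon)_+\big].
\]
By Lemma~\ref{lma:sequence} and \eqref{eq:cut}, we get
\[
\Cu(\iota)\big(f_\lambda([(b-\delta)_+])\big)\leq[(\theta(a)-\varepsilon)_+]\leq\Cu[\theta_\varepsilon]([b]).
\]
Taking suprema proves the claim.
Thus $\iota_*(x)\leq\Cu(\theta)$.

\emph{The upper bound.}
Fix a rational $\varepsilon\in(0,1)$.
We show that
\[
\Cu[\theta_\varepsilon]\leq(n+1)\Cu(\iota)\circ f_{1-\varepsilon/2}.
\]
Let $b$, $\delta$ and $a$ be as before.
We use Lemma~\ref{lma:sandwich}, then \eqref{eq:upper}, and then Lemma~\ref{lma:R}(2).
For large $k$, this yields
\[
\big[(\theta^{(k)}(a)-\varepsilon)_+\big]
\leq\sum_i\tilde{R}_k^i(a,\varepsilon)
\leq(n+1)f_{1-\varepsilon}\big([(a-\varepsilon^2/2)_+]\big).
\]
Choose $d\in(B\otimes\KK)_+$ with $[d]=(n+1)f_{1-\varepsilon/2}([b])$.
Since $f_{1-\varepsilon}\prec f_{1-\varepsilon/2}$, the right-hand side above is way-below $[d]$.
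It is therefore below $[(d-\delta')_+]$ for some $\delta'>0$, which does not depend on $k$.
Lemma~\ref{lma:sequence} gives $(\theta(a)-\varepsilon)_+\precsim\iota(d)$.
Since $a$ acts as a unit on $(b-\delta)_+$, it follows from \eqref{eq:cut} that $\theta_\varepsilon((b-\delta)_+)\precsim\iota(d)$.
Taking suprema proves the claim.
Thus $\Cu(\theta)\leq(n+1)\iota_*(x)$.
\end{proof}

\begin{rmk}
The way-below relation in the last step is where we use that $x$ is a path, and not merely an element of $\Cu[\Cu(A),\Cu(B)]$.
By Theorem~\ref{thm:unique}, two maps $\theta$ and $\theta'$ as in Theorem~\ref{thm:exist} satisfy $\theta\precsim(n+1)^2\theta'$.
\end{rmk}

If the target is already a sequence algebra, it need not be enlarged.

\begin{cor}
\label{cor:sequence}
Let $A$ be separable with $\dimnuc(A)\leq n$, and let $B=D_\infty$ for a stable \ca{} $D$.
Then for every $x\in\ihom{\Cu(A),\Cu(B)}$ there is $\theta\in\cpc{A,B}$ with $x\leq\Cu(\theta)\leq(n+1)x$.
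\end{cor}
\begin{proof}
Choose isometries $s_0,s_1,\ldots$ in $M(D)$ with orthogonal ranges.
The \stHom{} $B\otimes\KK\to B$ given by $b\otimes e_{pq}\mapsto s_pbs_q^*$ induces the usual identification of Cuntz semigroups.
Thus Theorem~\ref{thm:exist} yields an order-zero map $\theta'\colon A\to B_\infty$ with $\iota_*(x)\leq\Cu(\theta')\leq(n+1)\iota_*(x)$.

Since $A$ is separable and paths are indexed by rationals, these inequalities amount to countably many Cuntz subequivalences between matrices over $C^*(\theta'(A))$ and elements of $\iota(B)$.
All of them hold in some separable subalgebra $C\subseteq B_\infty$ that contains $\theta'(A)$.
It suffices to find a \stHom{} $\varrho\colon C\to B$ such that $\varrho(\iota(b))=b$ whenever $\iota(b)\in C$, since we may then take $\theta:=\varrho\circ\theta'$.

An element $c\in B_\infty$ is represented by a bounded double sequence $(c_{k,l})$ in $D$, with $\|c\|=\limsup_k\limsup_l\|c_{k,l}\|$.
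Choose a countable ${}^*$-algebra of double sequences over $\QQ+i\QQ$ whose image is a dense subset of $C$.
We arrange that it contains representatives independent of $k$ for a dense subset of $C\cap\iota(B)$.
If $k(l)\to\infty$ slowly enough, then $\limsup_l\|c_{k(l),l}\|\leq\|c\|$ for each of these countably many double sequences.
Hence $(c_{k,l})\mapsto(c_{k(l),l})_l$ induces the required map $\varrho$.
\end{proof}

\section{Optimality}
\label{sec:optimal}

In this section we prove Theorem~\ref{thm:C}.
We use integral \v{C}ech cohomology, and we refer to \cite{HW41} for the classical results of dimension theory.

\subsection{Twisting by a line bundle}

\begin{lma}
\label{lma:bundle}
Let $X_0$ be a compact metric space of dimension $n$, where $1\leq n<\infty$.
Then there are a closed subset $X\subseteq X_0$, a compact metrizable space $Y$, a continuous map $q\colon Y\to X$, and a complex line bundle $L$ over $Y$ such that:
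\begin{enumerate}
\item
The space $X$ is covered by open sets $U$ such that $L$ is trivial over $q^{-1}(U)$.
\item
Every section of $L^{\oplus n}$ has a zero.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\Delta$ be the standard $n$-simplex.
Since $\dim(X_0)>n-1$, there is a continuous map $u$ from a closed set $C\subseteq X_0$ to $\partial\Delta$ that does not extend to $X_0$.
Extend $u$ to a neighbourhood of $C$.
Choose an open set $O\supseteq C$ whose closure lies in this neighbourhood and whose boundary $Z$ has dimension at most $n-1$.
Set $X:=X_0\setminus O$.
Then $u|_Z$ does not extend to a map $X\to\partial\Delta$.

Extend $u|_Z$ to a map $f\colon X\to\Delta$ with $f^{-1}(\partial\Delta)=Z$.
Since $\dim(X)\leq n$, Hopf's extension theorem shows that $f^*\colon H^n(\Delta,\partial\Delta)\to H^n(X,Z)$ is nonzero.

Define $m\colon\CP^n\to\Delta$ by $m([w]):=(|w_0|^2,\ldots,|w_n|^2)$ for unit vectors $w$.
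Set
\[
Y:=\big\{(x,\ell)\in X\times\CP^n:f(x)=m(\ell)\big\},
\]
with projections $q\colon Y\to X$ and $q'\colon Y\to\CP^n$.
Let $L$ be the pullback of the hyperplane bundle along $q'$.
The $j$-th homogeneous coordinate is a section of $L$ that does not vanish over $\{x:f(x)_j>0\}$.
This proves~(1).

Set $W:=m^{-1}(\partial\Delta)$ and $Y_Z:=q^{-1}(Z)$.
We have
\[
\CP^n\setminus W\cong(\Delta\setminus\partial\Delta)\times\TT^n,
\quad\text{ and }\quad
Y\setminus Y_Z\cong(X\setminus Z)\times\TT^n,
\]
and under these identifications $q'$ becomes $f\times\id$.
By the K\"unneth theorem for cohomology with compact supports, the map $H^{2n}(\CP^n,W)\to H^{2n}(Y,Y_Z)$ is nonzero.
The fibres of $Y_Z\to Z$ are tori of dimension at most $n-1$, so $\dim(Y_Z)\leq 2n-2$.
Hence $H^{2n-1}(Y_Z)=0$, and $H^{2n}(Y,Y_Z)\to H^{2n}(Y)$ is injective.
It follows that $H^{2n}(\CP^n)\to H^{2n}(Y)$ is nonzero, that is, $c_1(L)^n\neq 0$.
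Since $c_1(L)^n$ is the Euler class of $L^{\oplus n}$, this proves~(2).
\end{proof}

\begin{prp}
\label{prp:far}
Let $X$ be a compact metric space, and let $q\colon Y\to X$ and $L$ satisfy~(1) and~(2) of Lemma~\ref{lma:bundle}.
Then there are a \ca{} $B$ and \stHom{s} $\varphi,\psi\colon C(X)\to B$ such that $\Cu[\varphi]=\Cu[\psi]$ and $\varphi\not\precsim n\psi$.
\end{prp}
\begin{proof}
Equip $L$ with a Hermitian metric.
Choose $\delta>0$ such that $L$ is trivial over the preimage of every closed $\delta$-ball in $X$.
Let $(x_l)_l$ be a dense sequence in $X$ in which every term is repeated infinitely often, and set
\[
V_l:=\big\{y\in Y:\dist(q(y),x_l)>\delta\big\}.
\]
Let $B$ be the \ca{} of adjointable operators on the Hilbert $C(Y)$-module
\[
C(Y)\oplus\Gamma(L)\oplus H,
\qquad\text{where } H:=\bigoplus_lC_0(V_l).
\]
Given $f\in C(X)$, let $\varphi_0(f)$ and $\psi_0(f)$ be multiplication by $f\circ q$ on the summands $C(Y)$ and $\Gamma(L)$, respectively.
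Let $\rho(f)$ act on $H$ by multiplying $C_0(V_l)$ by the scalar $f(x_l)$.
Set
\[
\varphi:=\varphi_0+\rho,
\quad\text{ and }\quad
\psi:=\psi_0+\rho.
\]
Because of the repetitions in $(x_l)_l$, we have $2\Cu[\rho]=\Cu[\rho]$.

\emph{Claim 1: We have $\Cu[\varphi]=\Cu[\psi]$.}
Let $z\in M_r(C(X))$ be a nonzero positive contraction, and choose $l$ with $z(x_l)\neq 0$.
The bundle $L$ is trivial over the closed set $Y\setminus V_l$.
So it has a section $s$ with $|s|\leq 1$ such that $e:=1-|s|^2$ belongs to $C_0(V_l)$.

Let $S\colon C(Y)\to\Gamma(L)$ be multiplication by $s$, and let $T\colon C(Y)\to C_0(V_l)\subseteq H$ be multiplication by $e^{1/2}$.
Both are elements of $B$.
Let $e_0,e_1\in B$ be multiplication by $e$ on $C(Y)$ and on $\Gamma(L)$, respectively.
We have $T^*\rho(z)T=z(x_l)\otimes e_0$, and so $[e_0]\leq[\rho(z)]$.
Since $L$ embeds into a trivial bundle of some rank $N$, we also have $[e_1]\leq N[e_0]\leq[\rho(z)]$.
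Further,
\[
\varphi_0(z)\leq S^*\psi_0(z)S+1_r\otimes e_0,
\quad\text{ and }\quad
\psi_0(z)\leq S\varphi_0(z)S^*+1_r\otimes e_1.
\]
Hence $[\varphi_0(z)]\leq[\psi_0(z)]+[\rho(z)]$ and $[\psi_0(z)]\leq[\varphi_0(z)]+[\rho(z)]$.
Adding $[\rho(z)]$ to both inequalities gives $[\varphi(z)]=[\psi(z)]$, which proves the claim.

\emph{Claim 2: We have $\varphi\not\precsim n\psi$.}
Assume otherwise.
Then $\varphi_0$ is a pointwise limit of maps $f\mapsto\sum_{i=1}^nb_i^*\psi(f)b_i$ with $b_i\in B$.
These maps are positive and converge at the unit, so they converge uniformly on compact subsets of $C(X)$.
Apply $b_i$ to the vector $1\in C(Y)$, and let $s_i\in\Gamma(L)$ and $(\zeta_{i,l})_l\in H$ be the second and third components of the result.
Then
\[
f(q(y))\sum_i|s_i(y)|^2+\sum_{i,l}f(x_l)|\zeta_{i,l}(y)|^2
\]
can be made arbitrarily close to $f(q(y))$, uniformly for $y\in Y$ and for $f$ in the compact set $\{1\}\cup\{\dist(x,\,\cdot\,):x\in X\}$.
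Taking $f=1$ and $f=\dist(q(y),\,\cdot\,)$, we may thus arrange that, for every $y$,
\[
\sum_i|s_i(y)|^2+\sum_{i,l}|\zeta_{i,l}(y)|^2>\tfrac{1}{2},
\quad\text{ and }\quad
\sum_{i,l}\dist(q(y),x_l)|\zeta_{i,l}(y)|^2<\tfrac{\delta}{2}.
\]
If $\zeta_{i,l}(y)\neq 0$, then $\dist(q(y),x_l)>\delta$.
Hence $\sum_{i,l}|\zeta_{i,l}(y)|^2<1/2$.
So $(s_1,\ldots,s_n)$ is a section of $L^{\oplus n}$ without zeros, which is a contradiction.
\end{proof}

\subsection{Subhomogeneous algebras}

\begin{pgr}
\label{pgr:subhom}
Let $A$ be separable and subhomogeneous, and let $\Prim_r(A)$ be the space of kernels of its $r$-dimensional irreducible representations.
By \cite{Win04} and \cite[Section~2]{WZ10}, we have
\[
\dimnuc(A)=\max_r\dim(\Prim_r(A)).
\]
The $r$-homogeneous subquotient of $A$ is the section algebra of a locally trivial bundle over $\Prim_r(A)$; see \cite{Fel61}.
Thus $\Prim_r(A)$ is a countable union of compact metrizable sets $X_0$ for which an ideal of $A$ maps onto $M_r(C(X_0))$.
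Since the latter algebra is unital, such a map extends to a surjection $A\to M_r(C(X_0))$.
By the countable sum theorem, $\dim(\Prim_r(A))$ is the supremum of the dimensions of these sets $X_0$.
\end{pgr}

\begin{thm}
\label{thm:optimal}
Let $A$ be a separable, subhomogeneous \ca, and let $m\geq 1$.
Consider the following statements:
\begin{enumerate}
\item
We have $\dimnuc(A)\leq m-1$.
\item
For every \ca{} $B$ and all $u'\ll u$ in $\Cu(A\otimes B)$, there is $w$ in $\Cu(A)\otimes\Cu(B)$ with $u'\leq\mu(w)\leq mu$.
\item
For every \ca{} $B$ and all \stHom{s} $\varphi,\psi\colon A\to B$ with $\Cu[\varphi]=\Cu[\psi]$, we have $\varphi\precsim m\psi$.
\end{enumerate}
Then (1) and~(2) are equivalent, and they imply~(3).
If $\dimnuc(A)<\infty$, then all three are equivalent.
\end{thm}
\begin{proof}
Statement~(1) implies~(2) and~(3) by Theorems~\ref{thm:kunneth} and~\ref{thm:unique}.

Assume~(2), and let $\pi\colon A\to M_r(C(X))$ be a surjection, where $X$ is a compact metric space.
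By Paragraph~\ref{pgr:subhom}, it suffices to show that $\dim(X)\leq m-1$.
Set $B:=C(X)$, and let $\delta>0$.
Choose $z\in(A\otimes B)_+$ whose image in $C(X\times X,M_r)$ is the function
\[
(x,x')\mapsto(\delta-\dist(x,x'))_+\,e_{11}.
\]
By~(2) and Paragraph~\ref{pgr:tensor}, there is a finite sum $w=\sum_l[a_l]\otimes[b_l]$ such that $[(z-\delta/2)_+]\leq\mu(w)\leq m[z]$.
We compare ranks at a point $(x,x')$.
The number
\[
\sum_l\rank(\pi(a_l)(x))\rank(b_l(x'))
\]
lies between $1$ and $m$ if $x=x'$, and it is zero if $\dist(x,x')\geq\delta$.
Hence the open sets $U_l:=\{x:\pi(a_l)(x)\neq 0\text{ and }b_l(x)\neq 0\}$ cover $X$, have diameter at most $\delta$, and no point lies in more than $m$ of them.
Since $\delta$ was arbitrary, we get $\dim(X)\leq m-1$.

Finally, assume that $n:=\dimnuc(A)$ is finite and that $n\geq m$.
We show that~(3) fails.
By Paragraph~\ref{pgr:subhom} and Lemma~\ref{lma:bundle}, there is a surjection $\pi\colon A\to M_r(C(X))$, where $X$ satisfies the assumptions of Proposition~\ref{prp:far}.
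Let $\varphi,\psi\colon C(X)\to B$ be as in that proposition.
Then $\varphi\circ\pi$ and $\psi\circ\pi$ are \stHom{s} $A\to M_r(B)$ that agree on $\Cu(A)$.
Suppose that $\varphi\circ\pi\precsim m(\psi\circ\pi)$.
Using that $\pi$ is surjective, and restricting to $C(X)\otimes e_{11}$, we get $\varphi\precsim m\psi\precsim n\psi$, a contradiction.
\end{proof}

\begin{rmk}
Let $A$ be the algebra of continuous functions on the Hilbert cube.
It has $C([0,1]^n)$ as a quotient for every $n$, so statement~(3) fails for every $m$.
Thus nuclearity alone does not give a uniqueness theorem up to multiplicity.
It is however necessary, by a variant of a standard argument.
\end{rmk}

\begin{prp}
\label{prp:nuclear}
Let $A$ be a separable \ca, and let $m\geq 1$.
Assume that $\Cu[\varphi]\leq\Cu[\psi]$ implies $\varphi\precsim m\psi$, for all \ca{s} $B$ and all \stHom{s} $\varphi,\psi\colon A\to B$.
Then $A$ is nuclear.
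\end{prp}
\begin{proof}
By \cite{CE76}, it suffices to show that $M:=\pi(A)''$ is injective for every nondegenerate representation $\pi$ on a nonzero, separable Hilbert space $H$.
Let $\rho$ be the infinite amplification of $\pi$, viewed as a representation on $\ell^2(\NN)$.
Set $B:=M\otimes\mathcal{B}(\ell^2(\NN))$, and define $\varphi(a):=\pi(a)\otimes e_{00}$ and $\psi(a):=1\otimes\rho(a)$.

If $z$ is a positive matrix over $A$ with $\pi(z)\neq 0$, then $\rho(z)$ is not compact, and so $1_B\precsim\psi(z)$.
Since $[1_B]$ is the largest element of $\Cu(B)$, we get $\Cu[\varphi]\leq\Cu[\psi]$.
Hence $\varphi$ is a pointwise limit of maps $\sum_{i=1}^mb_i^*\psi(\,\cdot\,)b_i$.
We may take the $b_i$ in $B(1\otimes e_{00})\subseteq M\otimes\KK$, and then we may take them to be finite columns over $M$.
Such maps factor through matrix algebras by completely positive maps.
Thus $\pi\colon A\to M$ is nuclear, and the product map $A\otimes M'\to\mathcal{B}(H)$ is continuous for the minimal norm.
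This implies that $M'$, and hence $M$, is injective;
see \cite[Sections~3.6 and~3.8]{BO08}.
\end{proof}

We close with the two questions that our methods leave open.

\begin{pbm}
Let $A$ satisfy the assumptions of Proposition~\ref{prp:nuclear}.
Does $A$ have finite nuclear dimension?
The case of simple \ca{s} is of particular interest.
\end{pbm}

\begin{pbm}
Let $A$ be separable with finite nuclear dimension.
Is there $m$ such that, for every $B$ and every $x\in\ihom{\Cu(A),\Cu(B)}$, some $y\in\Cu(A,B)$ satisfies $x\leq\gamma(y)\leq mx$?
\end{pbm}

\begin{thebibliography}{BBSTWW19}

\bibitem[APT18]{APT18}
R.~Antoine, F.~Perera, and H.~Thiel,
\emph{Tensor products and regularity properties of Cuntz semigroups},
Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1199.

\bibitem[APT20]{APT20}
R.~Antoine, F.~Perera, and H.~Thiel,
\emph{Abstract bivariant Cuntz semigroups},
Int. Math. Res. Not. IMRN (2020); arXiv:1702.01588.

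\bibitem[BBSTWW19]{BBSTWW19}
J.~Bosa, N.~P. Brown, Y.~Sato, A.~Tikuisis, S.~White, and W.~Winter,
\emph{Covering dimension of $C^*$-algebras and 2-coloured classification},
Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1233.

\bibitem[BTZ19]{BTZ19}
J.~Bosa, G.~Tornetta, and J.~Zacharias,
\emph{A bivariant theory for the Cuntz semigroup},
J. Funct. Anal. \textbf{277} (2019); arXiv:1602.02043.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa,
\emph{$C^*$-algebras and finite-dimensional approximations},
Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem[CETWW21]{CETWW21}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter,
\emph{Nuclear dimension of simple $C^*$-algebras},
Invent. Math. \textbf{224} (2021), 245--290.

\bibitem[CE76]{CE76}
M.-D. Choi and E.~G. Effros,
\emph{Separable nuclear $C^*$-algebras and injectivity},
Duke Math. J. \textbf{43} (1976), 309--322.

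\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu,
\emph{The Cuntz semigroup as an invariant for $C^*$-algebras},
J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem[Fel61]{Fel61}
J.~M.~G. Fell,
\emph{The structure of algebras of operator fields},
Acta Math. \textbf{106} (1961), 233--280.

\bibitem[Gab20]{Gab20}
J.~Gabe,
\emph{A new proof of Kirchberg's $\mathcal{O}_2$-stable classification},
J. Reine Angew. Math. \textbf{761} (2020), 247--289.

\bibitem[HW41]{HW41}
W.~Hurewicz and H.~Wallman,
\emph{Dimension theory},
Princeton University Press, 1941.

\bibitem[OAI26]{OAI26}
OpenAI,
\emph{Nuclear dimension and Jiang--Su stability without elementary subquotients},
preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Rob11]{Rob11}
L.~Robert,
\emph{Nuclear dimension and $n$-comparison},
M\"unster J. Math. \textbf{4} (2011), 65--71.

\bibitem[Rob12]{Rob12}
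L.~Robert,
\emph{Classification of inductive limits of 1-dimensional NCCW complexes},
Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem[RS10]{RS10}
L.~Robert and L.~Santiago,
\emph{Classification of $C^*$-homomorphisms from $C_0(0,1]$ to a $C^*$-algebra},
J. Funct. Anal. \textbf{258} (2010), 869--892.

\bibitem[RT17]{RT17}
L.~Robert and A.~Tikuisis,
\emph{Nuclear dimension and $\mathcal{Z}$-stability of non-simple $C^*$-algebras},
Trans. Amer. Math. Soc. \textbf{369} (2017), 4631--4670.

\bibitem[R{\o}r92]{Ror92}
M.~R{\o}rdam,
\emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra,~II},
J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem[Tom08]{Tom08}
A.~S. Toms,
\emph{On the classification problem for nuclear $C^*$-algebras},
Ann. of Math. (2) \textbf{167} (2008), 1029--1044.

\bibitem[Vil98]{Vil98}
J.~Villadsen,
\emph{Simple $C^*$-algebras with perforation},
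J. Funct. Anal. \textbf{154} (1998), 110--116.

\bibitem[Win04]{Win04}
W.~Winter,
\emph{Decomposition rank of subhomogeneous $C^*$-algebras},
Proc. London Math. Soc. (3) \textbf{89} (2004), 427--456.

\bibitem[WZ09]{WZ09}
W.~Winter and J.~Zacharias,
\emph{Completely positive maps of order zero},
M\"unster J. Math. \textbf{2} (2009), 311--324.

\bibitem[WZ10]{WZ10}
W.~Winter and J.~Zacharias,
\emph{The nuclear dimension of $C^*$-algebras},
Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
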